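\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\d{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\O{\mathcal{O}}
\def\W{\mathcal{W}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{Dimensionality reduction of particle systems and kinetic equations beyond the Johnson-Lindenstrauss rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the simulation in low dimension of mean-field systems of agents in $\R^d$ which interact through their mutual distances. Fornasier, Ha\v{s}kovec, and Vyb\'iral showed that a random projection to dimension roughly $\eps^{-2}\log N$ reproduces the projected trajectories of $N$ agents up to an error $\eps$. Their recovery of the trajectories in $\R^d$ requires sparsity, and their result for kinetic equations requires a concentrated initial measure. We construct a deterministic nonlinear reduction to dimension $\O(k)$ which recovers every trajectory in $\R^d$ with error $\O(1/k)$, for arbitrary bounded data and with constants independent of $N$ and $d$. This holds for interaction kernels which are mixtures of Gaussians, and it holds uniformly in time for the Cucker-Smale model in the flocking regime. For Lipschitz kernels the error is $\O(k^{-1/2})$. Both rates are sharp for the method, and both carry over to kinetic equations. We also show that the optimal dimension-free rate of linear projections in the quadratic Wasserstein distance is $k^{-1/2}$.
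\end{abstract}

\section{Introduction}

Many computations with high-dimensional data use only the distances between the data points, and can therefore be moved to a space of lower dimension. The standard tool is the Johnson-Lindenstrauss Lemma \cite{JL}: a random matrix $M\in\R^{k\times d}$ with $k=\O(\eps^{-2}\log\mathcal N)$ preserves the distances among $\mathcal N$ points up to a factor $1\pm\eps$. The optimal dimension for this task is now known to be of order $\min\{d,\mathcal N-1,\eps^{-2}\log(2+\eps^2\mathcal N)\}$, even for nonlinear maps \cite{AK,Jain,LN}.

Fornasier, Ha\v{s}kovec, and Vyb\'iral \cite{FHV} applied such embeddings to systems of $N$ agents $x_i(t)\in\R^d$ governed by their mutual distances. They proved that the system started in $\R^k$ from the points $Mx_i(0)$ stays within $C(T)\eps$ of $Mx_i(t)$ on $[0,T]$. Here $k=\O(\eps^{-2}\log\mathcal N)$, and $\mathcal N\ge N$ counts sample points along the trajectories \cite[Theorems 3.1 and 3.3]{FHV}. The vectors $x_i(t)$ are then recovered by compressed sensing, which is accurate when they are nearly sparse. For the associated kinetic equation they obtained a Wasserstein error $\mathcal C(t)\|M\|\eps$, where $\|M\|$ is of order $\sqrt{d/k}$, provided that the initial measure is $\eps$-close to a measure with $e^{\O(\eps^2k)}$ atoms \cite[Theorem 4.1]{FHV}. This hypothesis expresses a \emph{delayed curse of dimension}.

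For the Cucker-Smale model, Bongini, Fornasier, Junge, and Scharf \cite{BFJS} weakened the requirements on $M$ so that trajectories may cross, and applied the reduction to sparse control. Their dimension is still at least of order $\eps^{-2}\log N$. To our knowledge these are the best available estimates for general data. Principal components of the agents' states have been used in numerical optimal control \cite{MDK}. Random batch methods \cite{JLL} are complementary, since they reduce the number of interactions and not the dimension.

In this paper we show that dimension $\O(1/\eps)$ suffices, with no sparsity or concentration assumption. We consider the mean-field systems
\begin{equation}\label{sys}
\dot Z_i=F_i(Z):=Z_i\,B(Z_i^\top Z_i)+\int (Z_j-Z_i)\,A(|x_i-x_j|)\d j,\qquad Z_i(0)=Z_i^0,
\end{equation}
in which
\begin{itemize}
\item the labels $i,j$ range over a probability space $\Omega$, and $\int\cdot\d j$ is the mean over $\Omega$;
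\item $Z_i\in\R^{d\times m}$ is the state of agent $i$, and its first column $x_i$ is the position;
\item $A:[0,\infty)\to\R^{m\times m}$ describes the interaction, and $B:\R^{m\times m}\to\R^{m\times m}$ the individual dynamics.
\end{itemize}
The choice $\Omega=\{1,\dots,N\}$ gives a particle system, and a general $\Omega$ gives the characteristics of a kinetic equation. For $m=2$, $Z_i=(x_i,v_i)$, $A=\left(\begin{smallmatrix}0&u\\0&g\end{smallmatrix}\right)$, and $B=\left(\begin{smallmatrix}0&0\\1&h\end{smallmatrix}\right)$ we obtain
\begin{equation}\label{second}
\dot x_i=v_i,\qquad \dot v_i=h(|v_i|^2)v_i+\int\bigl[g(|x_i-x_j|)(v_j-v_i)+u(|x_i-x_j|)(x_j-x_i)\bigr]\d j .
\end{equation}
This is the class whose kinetic equation is derived in \cite[Section 4.1]{FHV}, and it contains all the concrete models treated there. The abstract class of \cite{FHV} is larger. Our recovery result is false in that generality, see Remark \ref{rem:class}.

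Our reduction does not try to preserve all distances. We split each agent into its component in a subspace $V$ and a remainder. We keep the size of the remainder, and we treat remainders of different agents as orthogonal. If $V$ consists of $k$ principal components of the initial data, this recovers every agent in $\R^d$ with error $\O(k^{-1/2})$ (Theorem \ref{thm:lip}). For kernels which are mixtures of Gaussians, the leading part of this error is controlled by a matrix of small trace, which can be computed from the reduced solution. Adding its $k$ leading eigenvectors to $V$ and solving once more gives explicit approximations $\tilde Z_i$ with
\[
\sup_{t\le T}\ \sup_i|Z_i(t)-\tilde Z_i(t)|\le \frac ck .
\]
This is our main result, Theorem \ref{thm:main}. Theorem \ref{thm:cs} extends it to all times for flocking Cucker-Smale systems. In Section \ref{sec:kin} we treat kinetic equations. There we also show that, for \eqref{sys}, the random projections of \cite{FHV} need neither the delayed curse of dimension nor the factor $\|M\|$. Section \ref{sec:low} contains matching lower bounds.

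Several ingredients have precedents for static data. Our surrogate distance is the ``Zen'' estimator of Connor and Vadicamo \cite{CV}, and Sohler and Woodruff \cite{SW} store the distance to a subspace as an extra coordinate. Removing leading eigenvectors to pass from $\eps^{-2}$ to $\eps^{-1}$ is the idea behind the trace estimator Hutch++ \cite{MMMW}. What we add is the closed reduced dynamics, the choice of the second subspace, and the error bounds.

\subsection{Fundamental assumptions}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product of vectors and matrices, and $\|\cdot\|$ for the spectral norm. Families indexed by $\Omega$ are bounded and measurable, with norms $\|f\|_\infty=\sup_i|f_i|$ and $\|f\|_2=(\int|f_j|^2\d j)^{1/2}$. We always assume that
\begin{equation}\label{A1}
\|Z^0\|_\infty\le R,\qquad |A|\le L,\quad |B|\le L,\qquad A\text{ and }B\text{ are $L$-Lipschitz}.
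\end{equation}
For the rate $1/k$ we assume in addition that
\begin{equation}\label{A2}
A(s)=\int e^{-\tau s^2}\Theta(\tau)\d\sigma(\tau),\qquad |\Theta(\tau)|\le1,\qquad \int(1+\tau)^2\d\sigma(\tau)\le L,
\end{equation}
where $\sigma$ is a positive measure on $[0,\infty)$ and $\Theta$ is measurable with values in $\R^{m\times m}$. No sign condition is imposed on $\Theta$. Under \eqref{A2}, the function $a(s):=A(\sqrt s)$ satisfies $|a|,|a'|,|a''|\le L$. Examples are given in Section \ref{sec:ex}.

Unless stated otherwise, $c$ denotes a positive constant which depends only on $m,L,R$, and the time horizon $T$. It never depends on $d$, $k$, or $\Omega$.

\subsection{A classical stability estimate}

By \eqref{A1}, we have $\|F(Z)\|_\infty\le3L\|Z\|_\infty$, and $F$ is Lipschitz for $\|\cdot\|_\infty$ on each ball, with a constant depending only on $L$ and the radius. Hence \eqref{sys} has a unique global solution, and $\|Z(t)\|_\infty\le Re^{3Lt}$. If $\tilde Z(0)=Z^0$, $\|\tilde Z\|_\infty\le c$, and $\dot{\tilde Z}=F(\tilde Z)+r$ on $[0,T]$, then the integral form of the Gronwall lemma gives
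\begin{equation}\label{stab}
\sup_{t\le T}\|\tilde Z(t)-Z(t)\|_\infty\le c\,\sup_{t\le T}\Bigl\|\int_0^t r(s)\d s\Bigr\|_\infty .
\end{equation}
It will matter that the norm on the right stands outside the time integral.

\section{Dimensionality reduction of dynamical systems}

\subsection{The reduced system}

Fix $1\le k<d$. The \emph{leading space} of a positive semidefinite matrix $K\in\R^{d\times d}$ is the span of orthonormal eigenvectors for its $k$ largest eigenvalues, with ties broken arbitrarily. If an orthogonal projection $Q$ vanishes on this space, then
\begin{equation}\label{defl}
\|QKQ\|\le\lambda_{k+1}(K)\le\frac{\tr K}{k}.
\end{equation}
Let $\bar V$ be the leading space of $\Sigma:=\int Z_j^0(Z_j^0)^\top\d j$, and put
\[
\lambda:=\lambda_{k+1}(\Sigma)\le R^2/k .
\]

Let $V\supset\bar V$ be a subspace of $\R^d$. Choose a matrix $U$ whose columns are an orthonormal basis of $V$, and set $Q:=I-UU^\top$ and $W_i:=QZ_i^0$. For $z\in\R^d$ and for real or complex matrices $\phi_j$ with $m$ rows,
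\begin{equation}\label{bessel}
\int|W_j^\top z|^2\d j\le\lambda|z|^2,\qquad \Bigl|\int W_j\phi_j\d j\Bigr|\le\sqrt\lambda\,\|\phi\|_2 .
\end{equation}
Indeed, the first integral equals $z^\top Q\Sigma Qz$. The second inequality is the dual of the first, applied to each column.

A \emph{state over $V$} is a pair $(Y,C)$ of families $Y_i\in\R^{\dim V\times m}$ and $C_i\in\R^{m\times m}$. It is \emph{bounded by $b$} if $\|Y\|_\infty,\|C\|_\infty\le b$. To a state we associate
\begin{equation}\label{rec}
\tilde Z_i:=UY_i+W_iC_i,\qquad S_i:=C_i^\top W_i^\top W_iC_i,\qquad \rho_{ij}:=\bigl(|y_i-y_j|^2+|\xi_i|^2+|\xi_j|^2\bigr)^{1/2},
\end{equation}
where $y_i$ and $\xi_i$ are the first columns of $Y_i$ and $W_iC_i$. The formula for $\rho_{ij}$ is used also when $i=j$. Writing $\tilde x_i$ for the first column of $\tilde Z_i$, we have
\begin{equation}\label{ident}
\tilde Z_i^\top\tilde Z_i=Y_i^\top Y_i+S_i,\qquad |\xi_i|^2=(S_i)_{11},\qquad \rho_{ij}^2-|\tilde x_i-\tilde x_j|^2=2\langle\xi_i,\xi_j\rangle .
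\end{equation}
The \emph{reduced system over $V$} is
\begin{equation}\label{red}
\dot Y_i=Y_iD_i+\int Y_jA(\rho_{ij})\d j,\qquad \dot C_i=C_iD_i,\qquad D_i:=B(Y_i^\top Y_i+S_i)-\int A(\rho_{ij})\d j,
\end{equation}
with $Y_i(0)=U^\top Z_i^0$ and $C_i(0)=I$. The remainders enter only through the $m\times m$ matrices $W_i^\top W_i$, so solving \eqref{red} involves no computation in $\R^d$.

Since $\rho_{ij}$ is the norm of a linear function of the state, the right-hand side of \eqref{red} is locally Lipschitz. It has linear growth, so the solution is global and is bounded by $c$ on $[0,T]$. Differentiating \eqref{rec} gives $\dot{\tilde Z}=F(\tilde Z)+r$ and $\tilde Z(0)=Z^0$, with the \emph{defect}
\begin{equation}\label{defect}
r_i=r_i(Y,C):=\int(\tilde Z_j-\tilde Z_i)\bigl[A(\rho_{ij})-A(|\tilde x_i-\tilde x_j|)\bigr]\d j-\int W_jC_jA(\rho_{ij})\d j .
\end{equation}
Formula \eqref{defect} makes sense for any state. The three lemmas below concern arbitrary states, and their constants depend only on $m,L,R$, and $b$.

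\subsection{Uniform estimate for Lipschitz interactions}

\begin{lemma}\label{lem:first}
For a state over $V\supset\bar V$ which is bounded by $b$, and for every $i$,
\[
\int\bigl(\rho_{ij}-|\tilde x_i-\tilde x_j|\bigr)^2\d j\le4b^2\lambda\qquad\text{and}\qquad |r_i|\le c\sqrt\lambda .
\]
\end{lemma}

\begin{proof}
If $\xi_i=0$, the integrand vanishes by \eqref{ident}. Otherwise put $z=\xi_i/|\xi_i|$. Since $\rho_{ij}\ge|\xi_i|$, \eqref{ident} gives
\[
\bigl|\rho_{ij}-|\tilde x_i-\tilde x_j|\bigr|\le2|\langle z,\xi_j\rangle|\le2b\,|W_j^\top z|,
\]
and the first claim follows from \eqref{bessel}. It bounds the first integral in \eqref{defect} by $4Lb\|\tilde Z\|_\infty\sqrt\lambda$. The second integral is at most $Lb\sqrt\lambda$ by \eqref{bessel}.
\end{proof}

Combining Lemma \ref{lem:first} with \eqref{stab}, we obtain our first result.

\begin{theorem}\label{thm:lip}
Assume \eqref{A1}. For every $V\supset\bar V$, the solution of the reduced system over $V$ satisfies
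\[
\sup_{t\le T}\|Z(t)-\tilde Z(t)\|_\infty\le c\sqrt\lambda\le\frac{cR}{\sqrt k}.
\]
\end{theorem}

\subsection{Uniform estimate of order $1/k$}

We now assume \eqref{A2}. Quantities belonging to a state $(\bar Y,\bar C)$ over $\bar V$ carry a bar, and its reconstruction is $\bar Z_i=\bar U\bar Y_i+\bar W_i\bar C_i$. Put $\psi(s):=\int(1+\tau)e^{-\tau s^2}\d\sigma(\tau)$, and define the symmetric $d\times d$ matrix
\begin{equation}\label{Xi}
\Xi=\Xi(\bar Y,\bar C):=\iint\psi(\bar\rho_{jl})\bigl(1+\langle\bar Y_j,\bar Y_l\rangle\bigr)\,\bar W_j\bar C_j\bar C_l^\top\bar W_l^\top\d j\d l .
\end{equation}
We shall see that $\Xi$ has small trace and controls the defect up to $\O(\lambda)$. For $z\in\R^d$ let
\[
f_j(z):=(1,\bar Y_j)\otimes\bar C_j^\top\bar W_j^\top z,
\]
where $(1,\bar Y_j)$ is regarded as a vector in $\R^{1+km}$.

\begin{lemma}\label{lem:Xi}
If $(\bar Y,\bar C)$ is bounded by $b$, then $\Xi$ is positive semidefinite and $\tr\Xi\le c\lambda$. Moreover, for all $i$ and $z$,
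\begin{equation}\label{dom}
\int(1+\tau)\Bigl|\int e^{-\tau\bar\rho_{ij}^2}f_j(z)\d j\Bigr|\d\sigma(\tau)\le\sqrt L\,|\Xi^{1/2}z| .
\end{equation}
\end{lemma}

\begin{proof}
We use the Fourier representation of the Gaussian kernel, as in \cite{RR}. Let $\omega$ be a standard Gaussian vector in $\R^k$, and put
\[
\chi_j:=\exp\bigl(-\tau|\bar\xi_j|^2+\sqrt{-1}\,\sqrt{2\tau}\,\langle\omega,\bar y_j\rangle\bigr).
\]
Then $|\chi_j|\le1$ and $\E\,\chi_j\chi_l^*=e^{-\tau\bar\rho_{jl}^2}$ for all $j,l$, where $*$ denotes complex conjugation. Therefore
\begin{equation}\label{quad}
z^\top\Xi z=\iint\psi(\bar\rho_{jl})\langle f_j(z),f_l(z)\rangle\d j\d l=\int(1+\tau)\,\E\Bigl|\int\chi_jf_j(z)\d j\Bigr|^2\d\sigma(\tau)\ge0 .
\end{equation}
The inner integral in \eqref{dom} equals $\E[\chi_i^*\int\chi_jf_j(z)\d j]$, so \eqref{dom} follows from \eqref{quad} and the Cauchy-Schwarz inequality.

To bound the trace, let $p_{j,n}$ be the entries of $(1,\bar Y_j)$ and let $z$ run through an orthonormal basis of $\R^d$. By \eqref{bessel},
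\[
\sum_z\Bigl|\int\chi_jf_j(z)\d j\Bigr|^2=\sum_n\Bigl|\int\bar W_j\,(\chi_jp_{j,n}\bar C_j)\d j\Bigr|^2\le(1+b^2)b^2\lambda .
\]
With \eqref{quad} this gives $\tr\Xi\le L(1+b^2)b^2\lambda$.
\end{proof}

If $(Y,C)$ and $(\bar Y,\bar C)$ are states over $V$ and $\bar V$, both bounded by $b$, then Lemma \ref{lem:first} and the triangle inequality give, for every $i$,
\begin{equation}\label{rhos}
\Bigl(\int(\rho_{ij}-\bar\rho_{ij})^2\d j\Bigr)^{1/2}\le4b\sqrt\lambda+2\|\tilde Z-\bar Z\|_\infty .
\end{equation}

\begin{lemma}\label{lem:second}
Let $(Y,C)$ and $(\bar Y,\bar C)$ be states over $V\supset\bar V$ and over $\bar V$, both bounded by $b$, and suppose that
\begin{equation}\label{close}
\|\tilde Z-\bar Z\|_\infty+\|C-\bar C\|_\infty\le b\sqrt\lambda .
\end{equation}
Then, with $\Xi=\Xi(\bar Y,\bar C)$, we have for every $i$ and every unit vector $z\in\R^d$
\[
|r_i(Y,C)^\top z|\le c\bigl(\lambda+|\Xi^{1/2}Qz|+|\Xi^{1/2}W_i|\bigr).
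\]
\end{lemma}

\begin{proof}
Fix $i$, and write \eqref{defect} as $r_i=J_1-J_2$. The norms $\|\cdot\|_2$ below refer to the label $j$, and $\O(\lambda)$ denotes a matrix of norm at most $c\lambda$. Since $\rho$ and $\bar\rho$ are bounded, \eqref{rhos} and \eqref{close} imply
\begin{equation}\label{as}
\|a(\rho_{ij}^2)-a(\bar\rho_{ij}^2)\|_2+\|a'(\rho_{ij}^2)-a'(\bar\rho_{ij}^2)\|_2\le c\sqrt\lambda .
\end{equation}

We begin with $J_2$. By \eqref{close} and \eqref{as}, we have $\|C_ja(\rho_{ij}^2)-\bar C_ja(\bar\rho_{ij}^2)\|_2\le c\sqrt\lambda$. Hence \eqref{bessel} and $W_j=Q\bar W_j$ give
\[
J_2=\int\Bigl(\int e^{-\tau\bar\rho_{ij}^2}Q\bar W_j\bar C_j\d j\Bigr)\Theta(\tau)\d\sigma(\tau)+\O(\lambda).
\]
The entries of $\bar C_j^\top\bar W_j^\top Qz$ are among those of $f_j(Qz)$. Thus \eqref{dom} yields $|J_2^\top z|\le c\lambda+\sqrt L\,|\Xi^{1/2}Qz|$.

We turn to $J_1$. Put $q_j:=\langle\xi_i,\xi_j\rangle$ and $\bar q_j:=\langle\xi_i,\bar\xi_j\rangle$. Since $Q\xi_i=\xi_i$, these are the first entries of $C_j^\top W_j^\top\xi_i$ and $\bar C_j^\top W_j^\top\xi_i$. By \eqref{bessel} and \eqref{close},
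\begin{equation}\label{qs}
\|q\|_2+\|\bar q\|_2\le c\sqrt\lambda,\qquad\|q-\bar q\|_2\le c\lambda .
\end{equation}
By \eqref{ident} and Taylor's formula, $A(\rho_{ij})-A(|\tilde x_i-\tilde x_j|)$ differs from $2q_ja'(\rho_{ij}^2)$ by at most $2Lq_j^2$. Therefore
\[
J_1=2\int q_j(\tilde Z_j-\tilde Z_i)a'(\rho_{ij}^2)\d j+\O(\lambda)=2\int\bar q_j(\bar Z_j-\bar Z_i)a'(\bar\rho_{ij}^2)\d j+\O(\lambda).
\]
In the second step we replaced the three factors in turn, using \eqref{qs}, \eqref{close}, \eqref{as}, and the Cauchy-Schwarz inequality. Now insert $\bar Z_j=\bar U\bar Y_j+\bar W_j\bar C_j$. By \eqref{bessel}, the contribution of $\bar W_j\bar C_j$ is at most $c\sqrt\lambda\,\|\bar q\|_2\le c\lambda$. We are left with
\[
J_1=-2\int\tau\Bigl(\bar U\int e^{-\tau\bar\rho_{ij}^2}\bar q_j\bar Y_j\d j-\bar Z_i\int e^{-\tau\bar\rho_{ij}^2}\bar q_j\d j\Bigr)\Theta(\tau)\d\sigma(\tau)+\O(\lambda).
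\]
The entries of $\bar q_j(1,\bar Y_j)$ are among those of $f_j(\xi_i)$, so \eqref{dom} gives $|J_1|\le c\lambda+c|\Xi^{1/2}\xi_i|$. Finally, $|\Xi^{1/2}\xi_i|\le b\,|\Xi^{1/2}W_i|$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume \eqref{A1} and \eqref{A2}. Let $(\bar Y,\bar C)$ solve the reduced system over $\bar V$, and let $V$ be the sum of $\bar V$ and the leading space of
\[
\Xi_T:=\int_0^T\Xi(\bar Y(t),\bar C(t))\d t .
\]
Then $\dim V\le2k$, and the solution of the reduced system over $V$ satisfies
\[
\sup_{t\le T}\|Z(t)-\tilde Z(t)\|_\infty\le c\sqrt{\frac{\lambda}{k}}\le\frac{cR}{k}.
\]
\end{theorem}

\begin{proof}
Theorem \ref{thm:lip} applies to both subspaces, so $\|\tilde Z-\bar Z\|_\infty\le c\sqrt\lambda$ on $[0,T]$. By \eqref{ident} and \eqref{rhos}, also $\|D-\bar D\|_\infty\le c\sqrt\lambda$. The Gronwall lemma applied to $\dot C_i=C_iD_i$ then gives $\|C-\bar C\|_\infty\le c\sqrt\lambda$. Thus Lemma \ref{lem:second} applies at each time, with $b=c$.

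Fix $i$, $t\le T$, and a unit vector $z$. Since $Qz$ and $W_i$ do not depend on time, Lemma \ref{lem:second} and the Cauchy-Schwarz inequality in time give
\[
\Bigl|\int_0^tr_i(s)^\top z\d s\Bigr|\le c\Bigl(\lambda+(z^\top Q\Xi_TQz)^{1/2}+(\tr W_i^\top\Xi_TW_i)^{1/2}\Bigr)\le c\bigl(\lambda+\|Q\Xi_TQ\|^{1/2}\bigr).
\]
By \eqref{defl} and Lemma \ref{lem:Xi}, we have $\|Q\Xi_TQ\|\le c\lambda/k$. Moreover $\lambda\le R\sqrt{\lambda/k}$. Hence each of the $m$ columns of $\int_0^tr_i\d s$ has norm at most $c\sqrt{\lambda/k}$, and \eqref{stab} finishes the proof.
\end{proof}

\subsection{Estimate for the Cucker-Smale model at all times}\label{sec:cs}

The Cucker-Smale model \cite{CS} is \eqref{second} with $h=u=0$ and $g(s)=G(1+s^2)^{-\beta}$, where $G,\beta>0$. It satisfies \eqref{A2} with $\mathrm d\sigma=G\,\Gamma(\beta)^{-1}\tau^{\beta-1}e^{-\tau}\d\tau$. After a Galilean change of frame the mean velocity vanishes. We assume this normalization, together with a flocking condition of the type introduced by Ha and Liu \cite{HL}:
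\begin{equation}\label{flock}
\int v_j^0\d j=0,\qquad \|v^0\|_\infty\le\int_{\|x^0\|_\infty}^Xg(2s)\d s\quad\text{for some }X<\infty .
\end{equation}
If $\beta\le1/2$, the inequality always holds with an $X$ depending only on $G,\beta,R$. We put $\kappa:=g(2X)$ and $E(t):=\diag(1,e^{\kappa t/2})$. In this subsection, constants depend only on $G,\beta,R$, and $X$.

\begin{theorem}\label{thm:cs}
Consider the Cucker-Smale model under \eqref{flock}. Let $(\bar Y,\bar C)$ solve the reduced system over $\bar V$, and let $V$ be the sum of $\bar V$ and the leading space of
\[
\Xi_*:=\int_0^{T_k}e^{-\kappa t/2}\,\Xi(\bar YE,\bar CE)\d t,\qquad T_k:=\frac2\kappa\log k .
\]
Then the reconstruction $\tilde Z=(\tilde x,\tilde v)$ from the reduced system over $V$ satisfies
\[
\|x(t)-\tilde x(t)\|_\infty+e^{\kappa t/4}\|v(t)-\tilde v(t)\|_\infty\le\frac ck\qquad\text{for all }t\ge0 .
\]
\end{theorem}

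\begin{proof}
Steps 1 and 2 adapt the flocking argument of \cite{HL} and the uniform stability argument of \cite{HKZ}. They hold for every $V\supset\bar V$, and they use the following maximum principle. Suppose that $\dot\Delta_i=\int g_{ij}(P\Delta_j-\Delta_i)\d j+\phi_i$, where $P$ is an orthogonal projection, $\int P\Delta_j\d j=0$, and $0\le g_0\le g_{ij}\le G$. Then the upper right derivative satisfies
\begin{equation}\label{max}
\frac{\mathrm d^+}{\mathrm dt}\|\Delta\|_\infty\le-g_0\|\Delta\|_\infty+\|\phi\|_\infty .
\end{equation}
To see this, take norms in $\Delta_i+s\dot\Delta_i=(1-s\int g_{ij}\d j)\Delta_i+s\int(g_{ij}-g_0)P\Delta_j\d j+s\phi_i$ for small $s>0$.

\emph{Step 1: flocking of the reduced system.} With $P=UU^\top$, system \eqref{red} gives $\dot{\tilde x}_i=\tilde v_i$ and $\dot{\tilde v}_i=\int g(\rho_{ij})(P\tilde v_j-\tilde v_i)\d j$, as well as
\begin{equation}\label{Cform}
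C_i=\begin{pmatrix}1&0\\ \int_0^t\alpha_i\d s&\alpha_i\end{pmatrix},\qquad\alpha_i(t)=\exp\Bigl(-\int_0^t\!\!\int g(\rho_{ij})\d j\d s\Bigr).
\end{equation}
Since $\rho_{ij}=\rho_{ji}$, the mean $\int P\tilde v_j\d j$ remains zero. Put $\ell(t):=\|x^0\|_\infty+\int_0^t\|\tilde v\|_\infty\d s$. Then $\rho_{ij}\le|\tilde x_i|+|\tilde x_j|\le2\ell$, and \eqref{max} shows that $\|\tilde v(t)\|_\infty+\int_{\ell(0)}^{\ell(t)}g(2s)\d s$ is nonincreasing. By \eqref{flock}, $\ell\le X$. Consequently
\begin{equation}\label{decay}
\|\tilde x\|_\infty\le X,\qquad g(\rho_{ij})\ge\kappa,\qquad\|\tilde v\|_\infty\le Re^{-\kappa t},\qquad\alpha_i\le e^{-\kappa t}.
\end{equation}
The case $V=\R^d$ gives the same bounds for the exact solution.

\emph{Step 2: stability.} The first column of the defect vanishes. Let $\mathcal R_i(t)$ be the integral of the second column over $[t,\infty)$. We claim that, for $\theta\in\{\kappa/2,\kappa/4\}$,
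\begin{equation}\label{stab2}
\sup_{t\ge0}\bigl(\|x-\tilde x\|_\infty+e^{\theta t}\|v-\tilde v\|_\infty\bigr)\le c\eta,\qquad\text{where }\eta:=\sup_{t\ge0}e^{\theta t}\|\mathcal R\|_\infty .
\end{equation}
Put $\Delta:=\tilde v+\mathcal R-v$ and $\delta(t):=\|\tilde x-x\|_\infty$. Then $\dot\Delta$ is the second column of $F(\tilde Z)-F(Z)$, which has mean zero. Since $\Delta\to0$ as $t\to\infty$, also $\Delta$ has mean zero. By \eqref{decay},
\[
\dot\Delta_i=\int g(|x_i-x_j|)(\Delta_j-\Delta_i)\d j+\phi_i,\qquad\|\phi\|_\infty\le c\eta e^{-\theta t}+ce^{-\kappa t}\delta(t),
\]
and $\|\Delta(0)\|_\infty\le\eta$. Integrating \eqref{max} with $g_0=\kappa$ gives $\kappa\int_0^t\|\Delta\|_\infty\d s\le\eta+\int_0^t\|\phi\|_\infty\d s$. Hence
\[
\delta(t)\le\int_0^t\bigl(\|\Delta\|_\infty+\|\mathcal R\|_\infty\bigr)\d s\le c\eta+c\int_0^te^{-\kappa s}\delta(s)\d s,
\]
and $\delta\le c\eta$ by the Gronwall lemma. Thus $\|\phi\|_\infty\le c\eta e^{-\theta t}$, and \eqref{max} yields $\|\Delta\|_\infty\le c\eta e^{-\theta t}$. This proves \eqref{stab2}.

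\emph{Step 3: the defect.} By \eqref{decay}, the rescaled state $(YE,CE)$ is bounded by $c$ for all times. The rescaling leaves first columns unchanged, and $EA=e^{\kappa t/2}A$. Hence
\[
r(Y,C)=e^{-\kappa t/2}\,r(YE,CE),
\]
and Lemma \ref{lem:first} gives $\|r\|_\infty\le c\sqrt\lambda\,e^{-\kappa t/2}$. Applying \eqref{stab2} with $\theta=\kappa/2$ to $V$ and to $\bar V$, we obtain $\|(\tilde Z-\bar Z)E\|_\infty\le c\sqrt\lambda$. Next, \eqref{rhos}, \eqref{Cform}, and \eqref{decay} give $|\alpha_i-\bar\alpha_i|\le c\sqrt\lambda\,te^{-\kappa t}$, so $\|(C-\bar C)E\|_\infty\le c\sqrt\lambda$. Therefore Lemma \ref{lem:second} applies to the rescaled states at all times.

For $t\le T_k$ and $|z|=1$, the Cauchy-Schwarz inequality with weight $e^{-\kappa s/2}$ now gives, as in the proof of Theorem \ref{thm:main},
\[
\Bigl|\int_t^{T_k}r_i(s)^\top z\d s\Bigr|\le ce^{-\kappa t/4}\bigl(\lambda+\|Q\Xi_*Q\|^{1/2}\bigr)\le c\sqrt{\lambda/k}\;e^{-\kappa t/4}.
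\]
For $s\ge T_k$ we have $\|r(s)\|_\infty\le c\sqrt\lambda\,e^{-\kappa s/2}\le c\sqrt{\lambda/k}\,e^{-\kappa s/4}$. So \eqref{stab2} holds with $\theta=\kappa/4$ and $\eta\le c\sqrt{\lambda/k}\le c/k$.
\end{proof}

\subsection{Applicability to further examples, and complexity}\label{sec:ex}

The model of self-propulsion, attraction, and repulsion of \cite{DCBC} is \eqref{second} with $g=0$, with $h$ affine and decreasing, and with $u(s)=2\varphi'(s^2)$ for a pair potential $\varphi(s^2)$. As in \cite{FHV}, we take $u$ bounded and Lipschitz. Since $h$ is bounded above on $[0,\infty)$, we have $\frac{\mathrm d}{\mathrm dt}|Z_i|^2\le c\|Z\|_\infty^2$. Hence $\|Z\|_\infty\le R_T$ on $[0,T]$, with $R_T$ independent of $d$ and $\Omega$. Replacing $h(s)$ by $h(\min\{|s|,R_T^2\})$ does not change the solution and ensures \eqref{A1}. The low-dimensional systems are then formed with this truncated function. By Bernstein's theorem, \eqref{A2} holds whenever $\varphi$ is a difference of completely monotone functions which are smooth at $0$. This includes combinations of Gaussian potentials and of regularized Morse potentials $\exp(-\sqrt{\delta^2+s^2}/\ell)$.

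We now count operations for $N$ agents and fixed $m$. One evaluation of \eqref{sys} costs $\O(dN^2)$, and one evaluation of \eqref{red} costs $\O(kN^2)$. By \eqref{Xi}, we have $\Xi_T=N^{-2}\sum_{j,l}\bar W_jK_{jl}\bar W_l^\top$, where the $m\times m$ matrices $K_{jl}$ are accumulated during the first run at cost $\O(kN^2)$ per step. The remaining work consists of two eigenvalue problems in the span of the initial data, whose dimension is at most $\min\{d,mN\}$. With the usual operation counts of dense linear algebra, assembling and solving them costs $\O(dN^2)$ once. This is the cost of a bounded number of steps of the original system. Recovering an agent by \eqref{rec} costs $\O(dk)$.

Since $\tilde Z$ is linear in $(Y,C)$, an explicit Euler step for \eqref{red} is an Euler step for $\dot{\tilde Z}=F(\tilde Z)+r$. Theorems \ref{thm:lip} and \ref{thm:main} therefore also hold for the two Euler schemes, with sums in place of time integrals in the statements and proofs.

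The table compares the dimensions which suffice for accuracy $\eps$. It includes Theorem \ref{thm:rand} of the next section.

\begin{center}
\begin{tabular}{|l|c|l|}
\hline
& dimension & quantity approximated\\
\hline
random projection \cite{BFJS,FHV} & $\O(\eps^{-2}\log\mathcal N)$ & $MZ_i$, for every $i$\\
random projection, Theorem \ref{thm:rand} & $\O(\eps^{-2})$ & $MZ_i$, in mean square\\
Theorem \ref{thm:lip} & $\O(\eps^{-2})$ & $Z_i$, for every $i$\\
Theorems \ref{thm:main} and \ref{thm:cs} & $\O(\eps^{-1})$ & $Z_i$, for every $i$\\
\hline
\end{tabular}
\end{center}

\section{Kinetic equations in high dimension}\label{sec:kin}

Let $\mu_0$ be any probability measure supported in $\{Z\in\R^{d\times m}:|Z|\le R\}$. We take $\Omega=(\operatorname{supp}\mu_0,\mu_0)$ and let $Z^0$ be the identity map. The push-forward $\mu(t):=Z(t)\#\mu_0$ is then the solution, in the sense of characteristics \cite{CCR}, of
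\begin{equation}\label{kin}
\partial_t\mu+\nabla\cdot(\mathcal H[\mu]\mu)=0,\qquad\mathcal H[\mu](Z):=ZB(Z^\top Z)+\int(Z'-Z)A(|x-x'|)\d\mu(Z').
\end{equation}
We write $\W_q$ for the Wasserstein distance of order $q$. Recall that $\W_1\le\W_2\le\W_\infty$, and that the estimate of \cite{FHV} is in $\W_1$.

\subsection{Dimensionality reduction of kinetic equations}

From \eqref{red} we obtain $\dot S_i=S_iD_i+D_i^\top S_i$, so the reduced system is closed in the variables $(Y,S)$. Define $\pi(Z):=(U^\top Z,Z^\top QZ)$. By the chain rule, the law $\nu(t)$ of $(Y_i(t),S_i(t))$ is a weak solution of
\begin{equation}\label{redkin}
\partial_t\nu+\nabla_Y\cdot\Bigl[\Bigl(YD+\int Y'A(\rho)\d\nu(Y',S')\Bigr)\nu\Bigr]+\nabla_S\cdot\bigl[(SD+D^\top S)\nu\bigr]=0,\qquad\nu(0)=\pi\#\mu_0,
\end{equation}
where $\rho^2=|y-y'|^2+S_{11}+S'_{11}$ and $D=B(Y^\top Y+S)-\int A(\rho)\d\nu(Y',S')$. The phase space of \eqref{redkin} has dimension $m\dim V+m(m+1)/2$. For \eqref{second} and $\dim V\le2k$, this is at most $4k+3$.

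\begin{theorem}\label{thm:kin}
Assume \eqref{A1} and \eqref{A2}, and choose $V$ as in Theorem \ref{thm:main}. Then
\[
\W_\infty\bigl(\pi\#\mu(t),\nu(t)\bigr)+\W_\infty\bigl(\mu(t),\tilde Z(t)\#\mu_0\bigr)\le\frac ck,\qquad t\in[0,T].
\]
In the setting of Theorem \ref{thm:cs}, the bound holds for all $t\ge0$. Under \eqref{A1} alone, it holds with $V=\bar V$ and with $c/\sqrt k$ on the right.
\end{theorem}

\begin{proof}
Couple the measures through the label $i$. We have $\pi(\tilde Z_i)=(Y_i,S_i)$ and $|\pi(Z_i)-\pi(\tilde Z_i)|\le(1+|Z_i|+|\tilde Z_i|)|Z_i-\tilde Z_i|$. The claims follow from Theorems \ref{thm:main}, \ref{thm:cs}, and \ref{thm:lip}.
\end{proof}

\subsection{Random projections without the delayed curse of dimension}

We return to the method of \cite{FHV}. For $M\in\R^{k\times d}$, let $Z^M$ solve \eqref{sys} in $\R^{k\times m}$ with data $MZ_i^0$. Its law $\nu^M(t)$ solves \eqref{kin} in dimension $k$ with datum $M\#\mu_0$. Only the average distortion of $M$ matters here, so no approximation by atomic measures is needed. A similar averaging is used for kernel density estimates in \cite{BLMST}.

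\begin{theorem}\label{thm:rand}
Assume \eqref{A1}, and let the entries of $\sqrt kM$ be independent standard Gaussian variables or independent random signs. Then
\[
\E\sup_{t\le T}\W_2\bigl(M\#\mu(t),\nu^M(t)\bigr)^2\le\E\sup_{t\le T}\|Z^M(t)-MZ(t)\|_2^2\le\frac ck .
\]
\end{theorem}

\begin{proof}
The first inequality follows by coupling through the label. Put $\Delta_i:=Z_i^M-MZ_i$ and
\[
\delta_i:=|Z_i^\top(M^\top M-I)Z_i|,\qquad\delta_{ij}:=\bigl||M(x_i-x_j)|-|x_i-x_j|\bigr| .
\]
For fixed $z,z'$, the variable $\langle Mz,Mz'\rangle$ has mean $\langle z,z'\rangle$ and variance at most $2|z|^2|z'|^2/k$. In particular $\E(|Mz|-|z|)^2\le2|z|^2/k$. Since $Z(t)$ does not depend on $M$, we get $\E\delta_i^2+\E\delta_{ij}^2\le c/k$ on $[0,T]$.

Subtracting the two equations gives
\[
|\dot\Delta_i|\le2L|\Delta_i|+L\|\Delta\|_2+|MZ_i|\,b_i+\int\bigl(|MZ_i|+|MZ_j|\bigr)a_{ij}\d j,
\]
where $b_i:=|B((Z_i^M)^\top Z_i^M)-B(Z_i^\top Z_i)|$ and $a_{ij}:=|A(|x_i^M-x_j^M|)-A(|x_i-x_j|)|$. We have
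\[
|MZ_i|\le c(1+\delta_i),\qquad a_{ij}\le c\min\{1,|\Delta_i|+|\Delta_j|+\delta_{ij}\},\qquad b_i\le c\min\{1,|\Delta_i|+\delta_i\}.
\]
For the last bound, use the Lipschitz continuity of $B$ if $|\Delta_i|+\delta_i\le1$, and its boundedness otherwise. Since $(1+\delta)\min\{1,s\}\le s+\delta$, it follows that
\[
\|\dot\Delta\|_2\le c\bigl(\|\Delta\|_2+\eta\bigr),\qquad\eta(t)^2:=\int\delta_i^2\d i+\iint\delta_{ij}^2\d i\d j,
\]
with $c$ independent of $M$. The Gronwall lemma gives $\sup_{t\le T}\|\Delta\|_2^2\le c\int_0^T\eta^2\d t$, and it remains to take expectations.
\end{proof}

\section{Optimality of the rates}\label{sec:low}

The two theorems of this section concern the Cucker-Smale model with arbitrary fixed $G,\beta>0$ and with $R=\sqrt2$. Their constants depend only on $G$ and $\beta$. Spheres and finite sets carry the uniform probability measure.

\subsection{Optimal recovery from a common subspace}

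The columns of our reconstruction $\tilde Z_i$ lie in $V+\spn\{x_i^0,v_i^0\}$. No approximation of this form can improve on the rate $1/k$, even if it is chosen with full knowledge of the solution.

\begin{theorem}\label{thm:width}
For every $k$ there are Cucker-Smale data in dimension $d=4k$, with mean velocity zero, such that every subspace $V$ with $\dim V\le k$ satisfies
\[
\Bigl(\int\dist\bigl(v_i(1),V+\spn\{x_i^0,v_i^0\}\bigr)^2\d i\Bigr)^{1/2}\ge\frac ck .
\]
\end{theorem}

\begin{proof}
Let $n=2k$. For labels $i=(p,\iota)\in\mathbb S^{n-1}\times\{0,1\}$, put $x_i^0=(p,0)$ and $v_i^0=(0,\iota p)$ in $\R^n\times\R^n$. We look for the solution in the form $x_i=(p,\gamma_\iota(t)p)$, $v_i=(0,\alpha_\iota(t)p)$. For $j=(p',\iota')$ and $q=\langle p,p'\rangle$, the weight $g(|x_i-x_j|)$ then equals
\[
g_{\iota\iota'}(q):=G\bigl(3+\gamma_\iota^2+\gamma_{\iota'}^2-2q(1+\gamma_\iota\gamma_{\iota'})\bigr)^{-\beta}.
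\]
By rotation invariance, the system becomes
\[
\dot\gamma_\iota=\alpha_\iota,\qquad\dot\alpha_\iota=\frac12\sum_{\iota'}\Bigl(\alpha_{\iota'}\int q\,g_{\iota\iota'}(q)\d p'-\alpha_\iota\int g_{\iota\iota'}(q)\d p'\Bigr),
\]
with $\gamma_\iota(0)=0$ and $\alpha_\iota(0)=\iota$.

By \eqref{max} we have $|\alpha_\iota|\le1$, so $|\gamma_\iota|\le1$ on $[0,1]$. Thus $g_{\iota\iota'}$ is nondecreasing and $\int q\,g_{\iota\iota'}\d p'\ge0$, which implies $\alpha_\iota,\gamma_\iota\ge0$. It follows that $g_{\iota\iota'}'\ge2c_0$ with $c_0:=\beta G\,9^{-\beta-1}$. Since $q$ has mean $0$ and variance $1/n$, we get $\int q\,g_{\iota\iota'}\d p'\ge2c_0/n$. Hence $\alpha_1\ge e^{-Gt}$ and $\dot\alpha_0\ge-G\alpha_0+c_0e^{-Gt}/n$, so that $\alpha_0(1)\ge c_0e^{-G}/n$.

Let $V'$ be the projection of $V$ to the second factor $\R^n$. For $\iota=0$, the distance in the statement is at least $\alpha_0(1)\dist(p,V')$. Since $\int\dist(p,V')^2\d p\ge1-k/n=1/2$, the claim follows.
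\end{proof}

\begin{remark}
Under \eqref{A1} alone, the rate of Theorem \ref{thm:lip} is sharp for the reduced system, for every choice of $V$. Take $B=0$ and $A=\diag(0,g)$ with $g(s)=\min\{|1-s^2/2|,1\}$. Let $d=k+1$, $i=(p,\iota)\in\mathbb S^{d-1}\times\{\pm1\}$, and $Z_i^0=(p,\iota e)$ for a unit vector $e$. Positions are constant, and $v_i(t)=\exp(-\theta t)\,v_i^0$ with $\theta=\int|\langle p,p'\rangle|\d p'$. H\"older's inequality and the second and fourth moments give $\theta\ge(3d)^{-1/2}$. If $\dim V\le k$, there is a $p\perp V$. For this agent $\rho_{ij}^2=2$ for all $j$, so $\tilde v_i$ is constant. Its error at time $1$ is at least $\theta/2$.
\end{remark}

\begin{remark}\label{rem:class}
The mean-field structure cannot simply be dropped. The system $\dot x_i=0$, $\dot x_{n+i}=x_i$, $i=1,\dots,n$, belongs to the abstract class of \cite{FHV}. Let $x_1^0,\dots,x_n^0$ be orthonormal and let $x_{n+i}^0=0$. If $\dim V\le n/2$, then some $x_{n+i}(1)=x_i^0$ has distance at least $2^{-1/2}$ from $V+\spn\{x_{n+i}^0\}=V$.
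\end{remark}

\subsection{Limits of linear projections}

Finally we show that Theorem \ref{thm:rand} is sharp, even if $M$ is adapted to the data. We impose only a mild normalization, which excludes degenerate choices such as $M=0$.

\begin{theorem}\label{thm:lin}
Let $e\in\R^d$ be a unit vector. Consider the Cucker-Smale data $x_i^0=p$, $v_i^0=\iota e$, where $p$ ranges over the unit sphere of $e^\perp$ and $\iota=\pm1$. For every $k$ there is $d_0$ such that, if $d\ge d_0$, every $M\in\R^{k\times d}$ with $|Me|^2\in[\frac12,2]$ and $\int|Mp|^2\d p\in[\frac12,2]$ satisfies
\[
\sup_{t\le1}\W_2\bigl(M\#\mu(t),\nu^M(t)\bigr)\ge\frac{c}{\sqrt k},\qquad\sup_{t\le1}\W_\infty\bigl(M\#\mu(t),\nu^M(t)\bigr)\ge c .
\]
\end{theorem}

\begin{proof}
Denote the two suprema by $\eta_2$ and $\eta_\infty$, and put $n=d-1$. The exact solution is $x_i=p+\iota\gamma(t)e$, $v_i=\iota\alpha(t)e$, where $\dot\gamma=\alpha$ and $\dot\alpha=-\alpha\int g(|p-p'+2\gamma e|)\d p'$. In particular $\exp(-Gt)\le\alpha\le1$ and $0\le\gamma\le t$. We work on $[0,t_0]$, where $t_0\le\min\{1,1/(2G)\}$ will be fixed below in terms of $G$ and $\beta$.

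\emph{Step 1: reduction to a scalar function.} By \eqref{max} we have $|v_i^M|\le|Me|$, and hence $|v_i^M-\iota Me|\le2Gt|Me|\le|Me|$. The velocity marginal of $M\#\mu(t)$ is carried by the two points $\pm\alpha Me$, and this inequality shows that $Mv_i$ is a nearest one to $v_i^M$. Since the solutions are continuous in the label, we obtain $\|v^M-Mv\|_q\le\eta_q$ for $q\in\{2,\infty\}$. Integration gives $\|x^M-Mx\|_q\le\eta_q$.

In the integrated equation for $v_i^M(t_0)$ we may therefore replace $Z^M$ by $MZ$ on both sides, at the cost of an error $c\eta_q$ in $\|\cdot\|_q$. For $\iota=1$, after division by $|Me|$, this yields
\begin{equation}\label{H}
\|H-(1-\alpha(t_0))\|_q\le c\eta_q,
\end{equation}
where
\[
H(p):=\int\Phi(M(p-p'))\d p',\qquad\Phi(z):=\int_0^{t_0}\alpha(t)\,g(|z+2\gamma(t)Me|)\d t .
\]
It remains to bound the distance of $H$ from the constants.

\emph{Step 2: the case $q=2$.} On $e^\perp$ write $M=\sqrt n\,\Lambda O$, where $O$ has $k$ orthonormal rows and $\Lambda\in\R^{k\times k}$. Then $|\Lambda|^2\in[\frac12,2]$. The density of $\sqrt n\,Op$ is proportional to $(1-|\zeta|^2/n)_+^{(n-k-2)/2}$, and it converges in $L^1$ to the standard Gaussian density as $n\to\infty$. Let $\zeta,\zeta'$ be independent standard Gaussian vectors in $\R^k$, and put $z:=\Lambda(\zeta-\zeta')$ and $H_0(\zeta):=\E[\Phi(z)\mid\zeta]$. Since $0\le\Phi\le G$, we have $\operatorname{Var}H=\operatorname{Var}H_0+o(1)$ as $n\to\infty$, uniformly in $M$.

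Gaussian integration by parts and the independence of $\zeta+\zeta'$ and $z$ give
\[
\E\bigl[H_0(\zeta)(|\zeta|^2-k)\bigr]=\E\langle\Lambda\zeta,\nabla\Phi(z)\rangle=\tfrac12\E\langle z,\nabla\Phi(z)\rangle .
\]
We have $\E|z|^2\in[1,4]$ and $\E|z|^4\le3(\E|z|^2)^2$. The Paley-Zygmund and Markov inequalities give $\mathbb P(\frac12\le|z|\le10)\ge\frac1{12}-\frac1{25}$. As $g'<0$ on $(0,\infty)$, we conclude that $\E[|z|g'(|z|)]\le-c_1<0$. The gradient of $z\mapsto g(|z|)$ is Lipschitz with a constant $c_2=c_2(G,\beta)$. Since $\E|z|\le2$ and $|2\gamma Me|\le3t_0$,
\[
\E\langle z,\nabla\Phi(z)\rangle\le(-c_1+6c_2t_0)\int_0^{t_0}\alpha\d t\le-c,
\]
once we fix $t_0\le c_1/(12c_2)$. The variable $|\zeta|^2-k$ has mean $0$ and variance $2k$, so the Cauchy-Schwarz inequality gives $\operatorname{Var}H_0\ge c/k$. For large $n$, \eqref{H} now yields $\eta_2\ge c/\sqrt k$.

\emph{Step 3: the case $q=\infty$.} For $n>k$ there is a label $p$ with $Mp=0$. Since $|Mp'|\le2$ with probability at least $1/2$, it satisfies $H(p)\ge\frac12t_0\exp(-G)\,g(5)$. There is also a label $p$ with $|Mp|^2\ge n/(2k)$, namely a leading singular vector of $M$ on $e^\perp$. For this label, Markov's inequality and $g(\infty)=0$ show that $H(p)\to0$ as $n\to\infty$, uniformly in $M$. Hence the oscillation of $H$ is at least $c$ for large $n$, and \eqref{H} gives $\eta_\infty\ge c$.
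\end{proof}

Thus, for the kinetic Cucker-Smale equation, the linearly projected system admits no dimension-free rate in $\W_\infty$, whereas the reduced equation \eqref{redkin} attains the rate $1/k$.

\begin{thebibliography}{99}
\small
\bibitem{AK} N.~Alon and B.~Klartag, \emph{Optimal compression of approximate inner products and dimension reduction}, Proc. FOCS, 2017.
\bibitem{BLMST} A.~Backurs, Z.~Lin, S.~Mahabadi, S.~Silwal, and J.~Tarnawski, \emph{Efficiently computing similarities to private datasets}, arXiv:2403.08917.
\bibitem{BFJS} M.~Bongini, M.~Fornasier, O.~Junge, and B.~Scharf, \emph{Sparse control of alignment models in high dimension}, Netw. Heterog. Media, 10 (2015); arXiv:1408.6362.
\bibitem{CCR} J.~A.~Ca\~nizo, J.~A.~Carrillo, and J.~Rosado, \emph{A well-posedness theory in measures for some kinetic models of collective motion}, Math. Models Methods Appl. Sci., 21 (2011).
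\bibitem{CV} R.~Connor and L.~Vadicamo, \emph{nSimplex Zen: a novel dimensionality reduction for Euclidean and Hilbert spaces}, arXiv:2302.11508.
\bibitem{CS} F.~Cucker and S.~Smale, \emph{Emergent behavior in flocks}, IEEE Trans. Automat. Control, 52 (2007).
\bibitem{DCBC} M.~R.~D'Orsogna, Y.-L.~Chuang, A.~L.~Bertozzi, and L.~S.~Chayes, \emph{Self-propelled particles with soft-core interactions: patterns, stability, and collapse}, Phys. Rev. Lett., 96 (2006).
\bibitem{FHV} M.~Fornasier, J.~Ha\v{s}kovec, and J.~Vyb\'iral, \emph{Particle systems and kinetic equations modeling interacting agents in high dimension}, Multiscale Model. Simul., 9 (2011); arXiv:1104.2583.
\bibitem{HKZ} S.-Y.~Ha, J.~Kim, and X.~Zhang, \emph{Uniform stability of the Cucker-Smale model and its application to the mean-field limit}, Kinet. Relat. Models, 11 (2018).
\bibitem{HL} S.-Y.~Ha and J.-G.~Liu, \emph{A simple proof of the Cucker-Smale flocking dynamics and mean-field limit}, Commun. Math. Sci., 7 (2009).
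\bibitem{Jain} V.~Jain, \emph{The sharp dimension bound in the Johnson-Lindenstrauss lemma}, arXiv:2608.13782.
\bibitem{JLL} S.~Jin, L.~Li, and J.-G.~Liu, \emph{Random batch methods (RBM) for interacting particle systems}, J. Comput. Phys., 400 (2020).
\bibitem{JL} W.~B.~Johnson and J.~Lindenstrauss, \emph{Extensions of Lipschitz mappings into a Hilbert space}, Contemp. Math., 26 (1984).
\bibitem{LN} K.~G.~Larsen and J.~Nelson, \emph{Optimality of the Johnson-Lindenstrauss lemma}, Proc. FOCS, 2017.
\bibitem{MMMW} R.~A.~Meyer, C.~Musco, C.~Musco, and D.~P.~Woodruff, \emph{Hutch++: optimal stochastic trace estimation}, Proc. SOSA, 2021.
\bibitem{MDK} A.~Monti, F.~Diele, and D.~Kalise, \emph{Hierarchical clustering and dimensional reduction for optimal control of large-scale agent-based models}, arXiv:2507.19644.
\bibitem{RR} A.~Rahimi and B.~Recht, \emph{Random features for large-scale kernel machines}, Proc. NIPS, 2007.
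\bibitem{SW} C.~Sohler and D.~P.~Woodruff, \emph{Strong coresets for $k$-median and subspace approximation: goodbye dimension}, Proc. FOCS, 2018.
\end{thebibliography}

\end{document}
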